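# Subexponential growth forces ℤ-polyregularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schützenberger's theorem on weighted automata of polynomial growth is extended to nonlinear and higher-order models with subtraction. We consider the functions from words or trees to integers that are obtained by running finitely many macro tree transducers in sequence and evaluating the resulting arithmetic expression. They include polynomial automata and unrestricted weighted MSO logic. We prove that every such function is either ℤ-polyregular or exponentially large on infinitely many inputs. The proof rests on a machine-independent characterization of ℤ-polyregular functions by growth and congruences. It also gives a sharp height gap for orbits of finitely generated semigroups of polynomial maps.

## I. Introduction

A weighted automaton over $\mathbb Z$ grows either polynomially or exponentially. In the first case it does nothing more than count [23, 2, 3]. Colcombet, Douéneau-Tabot and Lopez [9] identified the functions of this case with the linear combinations of MSO counting formulas, and named them *ℤ-polyregular*. They showed that equivalence and first-order definability are decidable for these functions, and that the degree of growth is computable.

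Many models of integer functions are far stronger than weighted automata. Polynomial automata multiply their registers [6], and their extensions substitute polynomials into one another [7]. Weighted logics nest sums and products [11, 18]. Higher-order transducers produce outputs whose size is a tower of exponentials [15]. Does this extra power yield any new function of small growth?

Without subtraction, questions of this kind are answered by inspecting loops, since whatever a loop produces remains in the result. This is how growth is classified for $\mathbb N$-weighted tree automata and MSO set queries [16], and how linear growth is understood for compositions of macro tree transducers [12]. With subtraction, a small value may be the difference of two towers. Weighted automata can be minimized to remove such cancellations. No comparable procedure is available for the stronger models, and for some of them even zeroness is undecidable. We show that the answer is nevertheless negative for all these models.

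| Formalism | Input | Functions of subexponential growth |
|---|---|---|
| $\mathbb Z$-weighted automata | words | ℤ-polyregular [23, 2, 9] |
| Polynomial automata, with or without substitution | words, trees | ℤ-polyregular (Theorem II.6) |
| Weighted MSO with arbitrary sums and products | words | ℤ-polyregular (Corollary V.1) |
| Compositions of macro tree transducers, evaluated in $(\mathbb Q,+,\times)$ | words, trees | ℤ-polyregular (Theorem II.6) |
| Arbitrary functions with the exchange property | words, trees | ℤ-polyregular (Theorem II.6) |

*Table I. The subexponential fragments of several classes of integer-valued functions.*

**Contributions.** We call a function *macro-arithmetic* if it is computed by a composition of macro tree transducers, followed by the evaluation of an arithmetic expression. Our main result is that an integer-valued macro-arithmetic function of subexponential growth is ℤ-polyregular. Intermediate growth therefore never occurs, and on words every polynomial growth rate has an integer exponent. To our knowledge, this is new already for polynomial automata.

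The proof has two independent parts.

1. We characterize ℤ-polyregular functions without reference to a machine. They are the functions of subexponential growth whose finite differences of order $j$, taken between factors of the same colour in some finite colouring, are divisible by $m^j$ for a fixed $m\ge3$. We call this divisibility condition the *exchange property*.
2. We show that every macro-arithmetic function has the exchange property, whatever its growth. For this we introduce *compact algebras*, and prove that they are closed under precomposition by macro tree transducers.

We derive three consequences. Product quantifiers can be eliminated from weighted MSO formulas of subexponential growth. Along an orbit of a finitely generated semigroup of polynomial maps over a number field, the height of a polynomial observable is either at most logarithmic or infinitely often at least linear. Finally, the conversion to a ℤ-polyregular function is effective once a growth bound is supplied, although the existence of such a bound is undecidable.

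**Related work.** Comparing the size of a finite difference with its divisibility is the method of Hall [17] and Ruzsa [22] for congruence-preserving sequences; see also [19]. The exchange property is modelled on Amice's description of $p$-adic local analyticity by Mahler coefficients [1]. Pin and Silva [20] developed Mahler expansions for functions on words. Rescaling residue classes, as in Lemma IV.6, is standard in the $p$-adic study of iterated polynomial maps [4, 21]. Interpreting higher-order programs in algebras of term operations is classical [10].

Cadilhac et al. [8] proved that integer polynomial recursive sequences are ultimately periodic modulo all large primes. Periodicity alone does not imply our theorem (Example II.8). For a single rational map and an observable taking infinitely many values along an orbit, Bell, Hu and Satriano [5] proved a logarithmic lower bound on heights. Corollary V.3 finds the next gap when the maps and the observable are polynomial.

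**Outline.** Section II defines the classes and states the main theorem. Section III proves the characterization by congruences, and Section IV establishes the exchange property. Section V contains the applications.

## II. Macro-arithmetic functions

Ranked alphabets are finite. We write $T_\Sigma$ for the set of trees over $\Sigma$, and $|t|$ for the number of nodes of $t$. A *term* may also have variables at its leaves. A *context* is a term with a single variable, the hole, which occurs exactly once. The hole is not counted in the size, and $c[t]$ is the result of plugging $t$ into the hole of $c$. Words are viewed as unary trees ending with a marker $\dashv$, so that contexts are again words.

The *growth* of $f\colon T_\Sigma\to\mathbb Z$ is
$$G_f(n)=\max\{|f(t)| : |t|\le n\}.$$
It is *subexponential* if $G_f(n)=O(\lambda^n)$ for every $\lambda>1$.

### A. Counting formulas and transducers

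For an MSO formula $\varphi(x_1,\dots,x_k)$ with first-order free variables, let $\#\varphi(t)$ be the number of tuples of nodes of $t$ that satisfy $\varphi$.

**Definition II.1.** Let $R$ be a commutative ring. A function $T_\Sigma\to R$ is *$R$-polyregular* if it is an $R$-linear combination of functions $\#\varphi$.

For words and $R=\mathbb Z$, this is the definition of [9]. We use three results of that paper, and only in corollaries. A ℤ-polyregular function on words is a rational series. If it is nonzero, its growth is $\Theta(n^k)$, where $k$ is the least number of free variables needed to define it. Over a one-letter alphabet, it is ultimately a quasi-polynomial.

**Definition II.2** (Macro tree transducer [14]). A (total deterministic) *macro tree transducer* $M$ from $\Sigma$ to $\Delta$ has a finite set $S$ of states. Each $s\in S$ has an arity $k_s\ge0$, and an initial state $s_0$ has arity $0$. For each $s\in S$ and each $a\in\Sigma$ of arity $n$, there is a *rule*. It is a term with variables $y_1,\dots,y_{k_s}$ over
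$$\Delta\cup\{\langle s',i\rangle : s'\in S,\ 1\le i\le n\},$$
where $\langle s',i\rangle$ has arity $k_{s'}$.

The $\Delta$-term $M_s(a(t_1,\dots,t_n))$ is obtained from this rule by replacing each $\langle s',i\rangle(u_1,\dots,u_k)$, from the leaves upwards, with $M_{s'}(t_i)[y_1:=u_1,\dots,y_k:=u_k]$. The output on $t$ is $M(t)=M_{s_0}(t)$.

An *arithmetic expression* is a tree over the binary symbols $+,\times$ and finitely many constants from a commutative ring. We write $\mathrm{val}$ for its evaluation. Subtraction is available through the constant $-1$.

**Definition II.3.** A function is *macro-arithmetic* if it has the form $\mathrm{val}\circ M_\ell\circ\dots\circ M_1$ for macro tree transducers $M_1,\dots,M_\ell$. Unless stated otherwise, the constants are rational numbers.

**Example II.4.**

- A polynomial automaton, on words or trees, has finitely many registers that are updated by polynomials. It is the case where $\ell=1$ and all states have arity $0$, with one state per register.
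- States of positive arity give registers that hold polynomials and may be substituted into one another, as in [7].
- Compositions of macro tree transducers compute all total deterministic high-level tree transductions [15] and pebble tree transductions [13]. By Lemma A.1, the difference between the output sizes of two such transductions is macro-arithmetic.

### B. The main theorem

A *pattern of order $j$* is a tree over $\Sigma$ and $j$ additional unary symbols, each of which occurs exactly once. Replacing these symbols with contexts $c_1,\dots,c_j$ in a pattern $t$ gives a tree $t\langle c_1,\dots,c_j\rangle$. An *exchange sum of order $j$* of a function $f$ is a number
$$\sum_{b\in\{0,1\}^j}(-1)^{j-(b_1+\dots+b_j)}\,f\big(t\langle c_1^{b_1},\dots,c_j^{b_j}\rangle\big),$$
where $t$ is a pattern and the $(c_i^0,c_i^1)$ are pairs of contexts. A *colouring* is a map $\chi$ from contexts to a finite set. The exchange sum *respects* $\chi$ if $\chi(c_i^0)=\chi(c_i^1)$ for all $i$.

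**Definition II.5.** A function $f\colon T_\Sigma\to R$ has the *exchange property modulo $m$* if there is a colouring $\chi$ such that, for every $j$, all exchange sums of order $j$ that respect $\chi$ belong to $m^jR$.

Note that the same colouring must work for all $j$.

**Theorem II.6** (Subexponential growth). *For $f\colon T_\Sigma\to\mathbb Z$, the following are equivalent:*

1. *$f$ is ℤ-polyregular;*
2. *$f$ is macro-arithmetic and has subexponential growth;*
3. *$f$ has the exchange property modulo some $m\ge3$ and has subexponential growth.*

*Proof.* For 1 ⇒ 2, the function $\#\varphi$ has polynomial growth and counts the accepting runs of a tree automaton. The numbers of runs reaching each state satisfy polynomial recurrences. Hence every linear combination of such functions is computed by a polynomial automaton.

For 2 ⇒ 3, choose $d$ such that all constants lie in $R=\mathbb Z[1/d]$, and choose $m\ge3$ coprime to $d$. Theorem IV.1 gives the exchange property over $R$, and $m^jR\cap\mathbb Z=m^j\mathbb Z$.

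The implication 3 ⇒ 1 is Theorem III.1. ∎

**Corollary II.7** (Growth gap). *Let $f\colon T_\Sigma\to\mathbb Z$ be macro-arithmetic. Either $f$ is ℤ-polyregular, or there is $\lambda>1$ such that $|f(t)|\ge\lambda^{|t|}$ for infinitely many $t$. In the first case, if the inputs are words and $f\neq0$, then $G_f(n)=\Theta(n^k)$ for an integer $k$.*

The next two examples show that the usual tools do not suffice.

**Example II.8.** Map $n\ge1$ to the largest factorial not exceeding $n$. This sequence has linear growth and is ultimately constant modulo every integer. It is not ℤ-polyregular, since it is unbounded and constant on arbitrarily long intervals. Thus the exchange property cannot be weakened to regularity modulo every integer.

**Example II.9.** Let $f(a^ib^j)=i(i-1)\cdots(i-j+1)$, and let $f$ vanish outside $a^*b^*$. This function is computed by a polynomial automaton. Every sequence $n\mapsto f(uv^nw)$ is ultimately polynomial, and yet $f(a^nb^n)=n!$. For rational series, in contrast, pumping one factor detects superpolynomial growth [9].

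## III. From congruences to counting formulas

This section proves the following statement, which involves no machine.

**Theorem III.1.** *If $f\colon T_\Sigma\to\mathbb Z$ has subexponential growth and the exchange property modulo some $m\ge3$, then $f$ is ℤ-polyregular.*

It follows from an analogue of Newton interpolation. The essential point is that only exchange sums on trees of size *linear* in the order are needed.

**Proposition III.2** (Interpolation). *Let $r\ge1$ bound the arities in $\Sigma$. Let $\chi$ be a colouring, and let $N$ be such that every context has the same colour as one of size at most $N$. Put $\kappa=3(r+1)(N+1)$.*

*Let $f\colon T_\Sigma\to R$ and $j_0\ge1$. Suppose that, for all $j\ge j_0$, every exchange sum of order $j$ that respects $\chi$ and involves only trees of size at most $\kappa j$ is zero. Then $f$ is $R$-polyregular.*

*Proof of Theorem III.1.* Take the colouring given by the exchange property. An exchange sum as in Proposition III.2 is divisible by $m^j$, and its absolute value is at most $2^jG_f(\kappa j)$. Since $m>2$ and the growth is subexponential, this bound is less than $m^j$ for all large $j$. The sum is then zero. ∎

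We now prove Proposition III.2.

### A. Trees with difference nodes

Let $B=(r+1)(N+1)$. Call a context $c$ over $\Sigma$ *reducible* if $N<|c|\le B$. For each reducible $c$, fix a context $\bar c$ of the same colour with $|\bar c|\le N$, and introduce a unary symbol $\delta_c$. Let $\hat\Sigma$ be the resulting finite alphabet. The *weight* of a tree over $\hat\Sigma$ is its number of $\delta$-nodes.

A tree of weight $j$ describes an exchange sum of order $j$ that respects $\chi$, where each node $\delta_c$ stands for the pair $(\bar c,c)$. We extend $f$ to $T_{\hat\Sigma}$ by taking the value of this sum. For every context $C$ and tree $t$ over $\hat\Sigma$, we then have
$$f(C[c[t]])=f(C[\bar c[t]])+f(C[\delta_c(t)]).\tag{1}$$
Both trees on the right have fewer $\Sigma$-nodes than the tree on the left. The first has the same weight, and the second has weight one more.

A tree over $\hat\Sigma$ is *irreducible* if it is not of the form $C[c[t]]$ with $c$ reducible.

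**Lemma III.3.** *An irreducible tree of weight $0$ has size at most $N+1$. An irreducible tree of weight $j\ge1$ has size at most $(2j-1)B$.*

*Proof.* Suppose that an irreducible tree has a subtree of weight $0$ and size greater than $N+1$. A minimal such subtree has size at most $1+r(N+1)$. Turning one of its leaves into a hole gives a reducible context, a contradiction. This proves the first claim.

Now let $j\ge1$. Call a node *active* if its subtree has positive weight. Charge to each active node the node itself and the subtrees of its inactive children. Every node is charged exactly once, and each charge is at most $1+r(N+1)$.

Call an active node *special* if it is a $\delta$-node or has at least two active children. There are at most $2j-1$ special nodes. Every other active node has a label in $\Sigma$ and exactly one active child. These nodes therefore form at most $2j-1$ paths, each ending just above a special node.

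A segment of such a path, together with the nodes charged to it, is a context over $\Sigma$. If a path had total charge greater than $N$, its shortest initial segment of charge greater than $N$ would have charge at most $N+1+r(N+1)=B$. This segment would be a reducible context. So each path has total charge at most $N$, and the size of the tree is at most $(2j-1)B$. ∎

**Lemma III.4.** *The function $f$ vanishes on all trees of weight at least $j_0$.*

*Proof.* If a tree of weight $j\ge j_0$ is irreducible, the trees in its exchange sum have size at most $(2j-1)B+jB\le\kappa j$. The sum vanishes by hypothesis. The general case follows from (1), by induction on the number of $\Sigma$-nodes. ∎

### B. Counting the reductions

*Proof of Proposition III.2.* Let $\mathcal I$ be the set of irreducible trees of weight less than $j_0$. It is finite by Lemma III.3.

Given $a\in\Sigma$ and $q_1,\dots,q_n\in\mathcal I$, apply (1) repeatedly inside $a(q_1,\dots,q_n)$, until only irreducible trees remain. Discard those of weight at least $j_0$. This gives a finite list $L(a,q_1,\dots,q_n)$ of elements of $\mathcal I$, possibly with repetitions. By Lemma III.4, for every context $C$ over $\hat\Sigma$,
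$$f(C[a(q_1,\dots,q_n)])=\sum_{q\text{ in }L(a,q_1,\dots,q_n)}f(C[q]).$$
At most one entry of the list has the same weight as $a(q_1,\dots,q_n)$, namely the one obtained by always taking the first term of (1). Call it the *default* entry. All other entries have larger weight.

A *run* on $t\in T_\Sigma$ chooses, from the leaves upwards, an entry of the appropriate list at each node. Its *result* is the tree chosen at the root. By induction on $t$, the value $f(C[t])$ is the sum of $f(C[q])$ over all runs, where $q$ denotes the result of the run. In particular,
$$f(t)=\sum_{q\in\mathcal I}f(q)\cdot\big|\{\text{runs on }t\text{ with result }q\}\big|.\tag{2}$$

Each non-default choice adds at least one to the weight of the result. So a run makes fewer than $j_0$ such choices. It is determined by the nodes where they are made and by the positions of the chosen entries in their lists.

For $k<j_0$, positions $i_1,\dots,i_k$ and $q\in\mathcal I$, consider the following property of nodes $x_1,\dots,x_k$. The nodes are strictly increasing in prefix order, and some run with result $q$ takes the non-default entry number $i_h$ at each $x_h$ and the default entry everywhere else. This property is MSO-definable, and the run is unique when it exists. Hence each cardinality in (2) is a finite sum of functions $\#\varphi$. ∎

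## IV. The exchange property

Throughout this section, $m\ge2$ is an integer and $R$ is a commutative ring whose additive group is torsion-free and for which $R/mR$ is finite. Then $R/m^eR$ is finite for every $e$.

**Theorem IV.1.** *Every macro-arithmetic function with constants in $R$ has the exchange property modulo $m$.*

We prove a stronger statement by induction on the number of transducers: the function is computed by a compact algebra. The carriers of these algebras are spaces of functions, then spaces of functionals, and so on. We therefore begin with a notion of regularity for maps that passes to function spaces.

### A. Smooth maps

In this section, *group* means torsion-free abelian group. We write $x\equiv y\pmod n$ in a group $V$ if $x-y\in nV$.

Let $\mathbf n=(n_1,\dots,n_j)$ be positive integers, with $j\ge0$. For $I\subseteq\{1,\dots,j\}$ and $b\in\{0,1\}^j$, put $n_I=\prod_{i\in I}n_i$ and $b_I=\prod_{i\in I}b_i$.

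**Definition IV.2.** An *$\mathbf n$-cube* in a group $V$ is a map $u\colon\{0,1\}^j\to V$ of the form
$$u(b)=\sum_I n_I\,b_I\,u_I\qquad\text{with all }u_I\in V.$$
A map $F\colon V\to W$ is *smooth* if it sends $\mathbf n$-cubes to $\mathbf n$-cubes, for every $\mathbf n$. The smooth maps form a group $[V,W]$ under pointwise addition.

By Möbius inversion and torsion-freeness, the coefficients $u_I$ are unique. Moreover,
$$\sum_b(-1)^{j-(b_1+\dots+b_j)}u(b)=n_1\cdots n_j\,u_{\{1,\dots,j\}}.\tag{3}$$
Congruences between smooth maps are always taken in the group $[V,W]$. Thus $F\equiv G\pmod n$ means that $F-G=nH$ for a *smooth* map $H$, which is stronger than pointwise congruence.

**Lemma IV.3.**

1. *Constant maps, additive maps and the multiplication $R\times R\to R$ are smooth. Composites and tuples of smooth maps are smooth. Smooth maps preserve congruence modulo every $n$.*
2. *Evaluation $[V,W]\times V\to W$ is smooth, and currying is a group isomorphism $[U\times V,W]\cong[U,[V,W]]$.*
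3. *For $F\in[V,W]$, the map*
$$\partial F(x,z)=\frac{F(x+mz)-F(x)}{m}$$
*belongs to $[V\times V,W]$. The map $F\mapsto\partial F$ is additive.*

*Proof.* We start with an observation. If $u$ is an $\mathbf n$-cube, then so is $b\mapsto n_Ib_Iu(b)$. Indeed, $b_Ib_J=b_{I\cup J}$, and $n_{I\cup J}$ divides $n_In_J$.

The observation shows that multiplication is smooth. Preservation of congruences is the case $j=1$ of the definition. The rest of item 1 is immediate.

For evaluation, let $F(b)=\sum_I n_Ib_IF_I$ be a cube in $[V,W]$, and let $u$ be a cube in $V$. Then $F(b)(u(b))=\sum_I n_Ib_IF_I(u(b))$. Each $F_I\circ u$ is a cube, so the observation applies.

For currying, let $F\in[U\times V,W]$. Each $F(x,\cdot)$ is smooth by item 1. Let $u$ be an $\mathbf n$-cube in $U$. For every $\mathbf n'$-cube $v$ in $V$, the map $(b,b')\mapsto(u(b),v(b'))$ is an $(\mathbf n,\mathbf n')$-cube. Hence
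$$F(u(b),v(b'))=\sum_I n_Ib_I\sum_J n'_Jb'_J\,w_{I,J}\qquad\text{for some }w_{I,J}\in W.$$
Taking $v$ constant shows that $F(u(b),y)=\sum_In_Ib_IF_I(y)$ for unique maps $F_I\colon V\to W$. Taking $v$ arbitrary then shows, by uniqueness, that each $F_I$ is smooth. So $b\mapsto F(u(b),\cdot)$ is an $\mathbf n$-cube in $[V,W]$, and the curried map is smooth. Conversely, uncurrying preserves smoothness because evaluation is smooth.

For item 3, the map $\partial F$ is well defined because $F$ preserves congruences. Let $(x,z)$ be an $\mathbf n$-cube in $V\times V$. Then $(b_0,b)\mapsto x(b)+mb_0z(b)$ is an $(m,\mathbf n)$-cube. Its image under $F$ is
$$F(x(b))+mb_0\,\partial F(x(b),z(b)).$$
Since this is an $(m,\mathbf n)$-cube, $b\mapsto\partial F(x(b),z(b))$ is an $\mathbf n$-cube. Additivity is clear. ∎

By items 1 and 2, any map built from smooth maps by composition, tupling, application and abstraction is smooth. We use this freely below.

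### B. Compact algebras

A *smooth algebra* over a ranked alphabet $\Delta$ consists of:

- a finite $\Delta$-algebra $Q$, whose elements are called *states*;
- a group $V_q$ for each $q\in Q$;
- a smooth map $a_{\bar q}\colon V_{\bar q}\to V_{a(\bar q)}$ for each $a\in\Delta$ of arity $k$ and each $\bar q\in Q^k$, where $V_{\bar q}=V_{q_1}\times\dots\times V_{q_k}$.

A term $t(y_1,\dots,y_k)$ and a tuple $\bar q\in Q^k$ then determine a state $t(\bar q)$ and a map $t_{\bar q}\in[V_{\bar q},V_{t(\bar q)}]$. In particular, a tree has a state $q$ and a value in $V_q$. The algebra *computes* $f\colon T_\Delta\to R$ if there are smooth maps $\mathrm{out}_q\colon V_q\to R$ such that $f(t)=\mathrm{out}_q(v)$ whenever $t$ has state $q$ and value $v$.

**Definition IV.4.** A smooth algebra is *compact* if, for all $k,e\ge0$, all $\bar q\in Q^k$ and all $q\in Q$, the maps $t_{\bar q}$ with $t(\bar q)=q$ fall into finitely many classes modulo $m^e$.

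The key step is that compactness survives a perturbation of the operations by multiples of $m$, uniformly in a parameter.

**Lemma IV.5** (Perturbation). *Consider a compact algebra over $\Delta$, a ranked alphabet $\Gamma$ and a group $U$. Suppose that each $\gamma\in\Gamma$ of arity $k$ comes with a $\Delta$-term $\tau^\gamma(y_1,\dots,y_k)$ and with smooth maps*
$$\varepsilon^\gamma_{\bar q}\colon U\times V_{\bar q}\to V_{\tau^\gamma(\bar q)}\qquad(\bar q\in Q^k).$$
*Let $\gamma$ act on states as $\tau^\gamma$ does. For a parameter $\pi\in U$, let it act on values by*
$$y\mapsto\tau^\gamma_{\bar q}(y)+m\,\varepsilon^\gamma_{\bar q}(\pi,y).$$
*Using the same parameter at all nodes, each $\Gamma$-term $t$ defines maps $\tilde t_{\bar q}\in[U\times V_{\bar q},V_{t(\bar q)}]$.*

*Then, for all $\bar q$, $q$ and $e$, the maps $\tilde t_{\bar q}$ with $t(\bar q)=q$ fall into finitely many classes modulo $m^e$.*

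*Proof.* Enlarge $\Gamma$ so that each symbol $\gamma$ has a twin $\gamma^\circ$, with the same term $\tau^\gamma$ and with $\varepsilon=0$. We argue by induction on $e$, for tuples $\bar q$ of all lengths at once. The case $e=0$ is trivial. Assume the claim for $e$, and fix $\bar q$ and $q$. We omit state subscripts.

Let $t$ be a $\Gamma$-term with $t(\bar q)=q$. Replace its labels by their twins, one node at a time. This changes no state. The final term $t^\circ$ denotes the same map as a $\Delta$-term, so $\tilde t^\circ$ lies in one of finitely many classes modulo $m^{e+1}$.

A single step changes $C[\gamma(u_1,\dots,u_k)]$ into $C[\gamma^\circ(u_1,\dots,u_k)]$. Here the $u_i$ are $\Gamma$-terms, and $C$ is a $\Gamma$-term with one additional variable. Put $\tilde u=(\tilde u_1,\dots,\tilde u_k)$ and
$$v=\tau^\gamma(\tilde u(\pi,y)),\qquad z=\varepsilon^\gamma(\pi,\tilde u(\pi,y)).$$
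The difference between the maps before and after the step is
$$\tilde C(\pi,y,v+mz)-\tilde C(\pi,y,v)=m\,D(\pi,y),$$
where $D(\pi,y)=\partial\tilde C\big((\pi,y,v),(0,0,z)\big)$.

There are finitely many choices for $\gamma$ and for the states of the $u_i$. For each choice, Lemma IV.3 shows that $D$ is smooth and depends smoothly on $(\tilde C,\tilde u)$. The class of $D$ modulo $m^e$ is thus determined by the classes of $\tilde C$ and $\tilde u$ modulo $m^e$. By the induction hypothesis, there are finitely many of these. So the class of $mD$ modulo $m^{e+1}$ belongs to a finite set $E$ that does not depend on $t$.

Summing over all steps, the class of $\tilde t-\tilde t^\circ$ modulo $m^{e+1}$ belongs to the subgroup generated by $E$. This subgroup is abelian, finitely generated and annihilated by $m^{e+1}$. It is therefore finite. ∎

**Lemma IV.6.** *The function $\mathrm{val}$, for any finite set of constants in $R$, is computed by a compact algebra.*

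*Proof.* Let $Q\subseteq R$ be a set of representatives of $R/mR$, with the operations induced by those of $R/mR$. Put $V_q=R$ and $\mathrm{out}_q(x)=q+mx$. A constant $c$ with representative $q$ has the value $(c-q)/m$. For argument states $q_1,q_2$ and resulting state $q$, addition and multiplication act respectively by
$$\frac{q_1+q_2-q}{m}+x_1+x_2\qquad\text{and}\qquad\frac{q_1q_2-q}{m}+q_2x_1+q_1x_2+m\,x_1x_2.$$
This smooth algebra computes $\mathrm{val}$.

Delete the summand $m\,x_1x_2$. In the resulting algebra, every term denotes an affine map with coefficients in $R$. That algebra is compact, because each $R/m^eR$ is finite. Lemma IV.5, with $U=0$, shows that the original algebra is compact too. ∎

### C. Precomposition by a transducer

**Lemma IV.7.** *If $g\colon T_\Delta\to R$ is computed by a compact algebra and $M$ is a macro tree transducer from $\Sigma$ to $\Delta$, then $g\circ M$ is computed by a compact algebra.*

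*Proof.* Let $(Q,(V_q))$ be the algebra for $g$, and let $S$ be the set of states of $M$.

*Step 1: a smooth algebra of term operations.* The *profile* of $t\in T_\Sigma$ records, for each $s\in S$ and $\bar q\in Q^{k_s}$, the state $M_s(t)(\bar q)$ and the class of $M_s(t)_{\bar q}$ modulo $m$. By compactness, the set $Z$ of profiles of trees is finite. For $z\in Z$, write $z(s,\bar q)$ for the recorded state, and put
$$W_z=\prod_{s,\bar q}\,[V_{\bar q},V_{z(s,\bar q)}].$$
A tree $t$ of profile $z$ defines an element $\mu(t)=(M_s(t)_{\bar q})_{s,\bar q}$ of $W_z$.

Fix $a\in\Sigma$ of arity $n$ and $\bar z\in Z^n$. Given an element of $W_{\bar z}$, evaluate the rules of $M$ for $a$, interpreting $\langle s,i\rangle$ by the $s$-components of its $i$-th coordinate. This defines a smooth map $\rho$ on $W_{\bar z}$, with
$$\mu(a(t_1,\dots,t_n))=\rho(\mu(t_1),\dots,\mu(t_n))$$
whenever each $t_i$ has profile $z_i$. Since $\rho$ preserves congruences, the profile $z$ of $a(t_1,\dots,t_n)$ depends only on $a$ and $\bar z$. Thus $Z$ is a finite $\Sigma$-algebra, and $\rho$ maps $W_{\bar z}$ to $W_z$.

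*Step 2: rescaling.* For each $z$, fix a tree $t_z$ of profile $z$. Define the injection $\iota_z\colon W_z\to W_z$ by
$$\iota_z(\pi)=\mu(t_z)+m\pi.$$
With $a$, $\bar z$, $z$ and $\rho$ as above, put $o=(\mu(t_{z_1}),\dots,\mu(t_{z_n}))$. Then $\rho(o)\equiv\mu(t_z)\pmod m$, so we may define the smooth map
$$a_{\bar z}(\pi)=\frac{\rho(o)-\mu(t_z)}{m}+\partial\rho(o,\pi).$$
It satisfies
$$\iota_z(a_{\bar z}(\pi_1,\dots,\pi_n))=\rho(\iota_{z_1}(\pi_1),\dots,\iota_{z_n}(\pi_n)).\tag{4}$$
These maps make $(Z,(W_z))$ a smooth algebra over $\Sigma$, in which a tree $t$ of profile $z$ has the value $\iota_z^{-1}(\mu(t))$. This algebra computes $g\circ M$: apply $\iota_z$, take the $s_0$-component, and apply the output map of $g$.

*Step 3: compactness.* Fix $n$, $\bar z\in Z^n$ and $z\in Z$. We apply Lemma IV.5 with
$$U=W_{\bar z},\qquad\Gamma=\Delta\cup\{\langle s,i\rangle : s\in S,\ 1\le i\le n\}.$$
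The symbols of $\Delta$ are not perturbed. For $\gamma=\langle s,i\rangle$, take
$$\tau^\gamma=M_s(t_{z_i}),\qquad\varepsilon^\gamma_{\bar q}(\pi,y)=(\pi_i)_{s,\bar q}(y).$$
The latter map is smooth by Lemma IV.3. With parameter $\pi$, the symbol $\langle s,i\rangle$ acts exactly as the $s$-components of $\iota_{z_i}(\pi_i)$.

Let $t(x_1,\dots,x_n)$ be a $\Sigma$-term with $t(\bar z)=z$. Run $M$ on $t$, setting $M_s(x_i)=\langle s,i\rangle(y_1,\dots,y_{k_s})$. This gives $\Gamma$-terms $M_s(t)$. By (4) and induction on $t$,
$$\big(\iota_z(t_{\bar z}(\pi))\big)_{s,\bar q}(y)=\widetilde{M_s(t)}_{\bar q}(\pi,y).$$
By Lemma IV.5 and currying, the maps $\iota_z\circ t_{\bar z}$ fall into finitely many classes modulo $m^{e+1}$ in $[W_{\bar z},W_z]$. For two such terms $t$ and $t'$, we have
$$\iota_z\circ t_{\bar z}-\iota_z\circ t'_{\bar z}=m\,(t_{\bar z}-t'_{\bar z}).$$
As $[W_{\bar z},W_z]$ is torsion-free, the maps $t_{\bar z}$ fall into finitely many classes modulo $m^e$. ∎

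*Proof of Theorem IV.1.* By Lemmas IV.6 and IV.7, the function $f$ is computed by a compact algebra $(Q,(V_q))$. Colour a context $c$ by the family of pairs
$$\big(c(q),\ c_q\bmod m\big)_{q\in Q}.$$
There are finitely many colours.

Consider an exchange sum that respects this colouring. The states at the nodes of its pattern $t$ do not depend on $b$. Let $q_i$ and $q_i'$ be the states just below and at the $i$-th additional symbol. Evaluating the pattern and applying the output map gives a smooth map
$$\Phi\colon\prod_{i=1}^j[V_{q_i},V_{q_i'}]\to R.$$
Since $c_i^0$ and $c_i^1$ have the same colour, we can write $(c_i^{b_i})_{q_i}=F_i+m\,b_iH_i$ with $F_i$ and $H_i$ smooth. Therefore
$$b\mapsto f\big(t\langle c_1^{b_1},\dots,c_j^{b_j}\rangle\big)=\Phi(F_1+mb_1H_1,\dots,F_j+mb_jH_j)$$
is an $(m,\dots,m)$-cube in $R$. By (3), the exchange sum belongs to $m^jR$. ∎

## V. Applications

### A. Weighted logics

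Weighted MSO over $\mathbb Z$ [11, 18] is built from integer constants and Boolean MSO formulas, valued in $\{0,1\}$. Its operations are $+$, $\times$ and the quantifiers $\sum_x$, $\prod_x$, $\sum_X$, $\prod_X$, which range over positions and sets of positions of a word. We place no restriction on their nesting.

**Corollary V.1** (Quantifier elimination). *A weighted MSO sentence of subexponential growth is equivalent to a $\mathbb Z$-linear combination of sentences $\sum_{x_1}\cdots\sum_{x_k}\varphi$, with $\varphi$ Boolean.*

*Proof.* Encode free variables in the alphabet. Boolean formulas define indicator functions of regular languages, which are macro-arithmetic. The operations $+$, $\times$, $\sum_X$ and $\prod_X$ preserve this class by Lemma A.1. Let $\sigma(X)$ say that $X$ is a singleton. Treating $x$ as a set variable $X$, we have
$$\textstyle\sum_x\theta=\sum_X\sigma(X)\,\theta\qquad\text{and}\qquad\prod_x\theta=\prod_X\big(\sigma(X)\,\theta+1-\sigma(X)\big).$$
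So every sentence is macro-arithmetic, and Theorem II.6 applies. ∎

### B. Heights

Let $\mathbb K$ be a number field. Normalize its absolute values so that the product formula holds and $h(x)=\sum_v\log^+|x|_v$ is the absolute logarithmic Weil height.

**Theorem V.2** (Height gap). *Let $f\colon T_\Sigma\to\mathbb K$ be macro-arithmetic with constants in $\mathbb K$. Either $f$ is $\mathbb K$-polyregular, and then $h(f(t))=O(1+\log|t|)$, or there is $c>0$ such that $h(f(t))\ge c|t|$ for infinitely many $t$.*

*Proof.* Suppose that the second alternative fails. Then $H(n)=\max_{|t|\le n}h(f(t))$ is $o(n)$. Choose $d$ such that the constants lie in $R=\mathcal O_{\mathbb K}[1/d]$, and choose $m\ge3$ coprime to $d$. Let $\mathcal S$ be the finite set of places that are archimedean or divide $d$.

Take the colouring of Theorem IV.1 and the corresponding constant $\kappa$. Let $x$ be a nonzero exchange sum of order $j$ that respects the colouring and involves only trees of size at most $\kappa j$. Since $x\in m^jR$, the product formula and the triangle inequality give
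$$m^j\le\prod_{v\in\mathcal S}|x|_v\le2^j\exp\big(|\mathcal S|\,H(\kappa j)\big).$$
This is impossible for large $j$, so Proposition III.2 applies. The logarithmic bound holds because $f$ is then a fixed linear combination of integers of polynomial size. ∎

**Corollary V.3.** *Let $(\Phi_a)_{a\in A}$ be finitely many polynomial maps $\mathbb K^r\to\mathbb K^r$. Write $\Phi_{a_1\cdots a_n}=\Phi_{a_1}\circ\dots\circ\Phi_{a_n}$, and let $x\in\mathbb K^r$.*

1. *For every polynomial $P$, the function $w\mapsto P(\Phi_w(x))$ is $\mathbb K$-polyregular, or its height is at least $c|w|$ for some $c>0$ and infinitely many $w$.*
2. *For a single map $\Phi$, the sequence $P(\Phi^n(x))$ is ultimately a quasi-polynomial, or $\limsup_n h(P(\Phi^n(x)))/n>0$.*
3. *If the orbit of $x$ is Zariski dense and the degrees of the $\Phi_w$ are unbounded, then some coordinate of $\Phi_w(x)$ has height at least $c|w|$ for some $c>0$ and infinitely many $w$.*

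*Proof.* These functions are computed by polynomial automata, which gives items 1 and 2. For item 3, suppose that the conclusion fails. Then each coordinate $f_i(w)$ of $\Phi_w(x)$ is $\mathbb K$-polyregular, hence a rational series. So the functions $v\mapsto f_i(uv)$, for $u\in A^*$, span a space of finite dimension. They are the values of the coordinates of the $\Phi_u$ on the orbit. By density, these polynomials themselves span a space of finite dimension, and their degrees are bounded. ∎

The sequences $n$ and $2^n$ show that both sides of the gap are attained.

### C. Effectivity

**Proposition V.4.** *It is undecidable whether an integer-valued macro-arithmetic function is ℤ-polyregular.*

*Proof.* Let $P\in\mathbb Z[x_1,\dots,x_r]$. For a word $w$ over $\{a_1,\dots,a_r,b\}$, write $P(w)=P(|w|_{a_1},\dots,|w|_{a_r})$. Order sets of positions lexicographically. The weighted MSO sentence
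$$\prod_X\Big(P(w)^2-\sum_Y[Y\le_{\mathrm{lex}}X]\Big)$$
has the value $\prod_{k=1}^{2^{|w|}}(P(w)^2-k)$.

If $P$ has no zero in $\mathbb N^r$, this value is $0$ for all long words, and the function is ℤ-polyregular. Otherwise, padding with $b$ gives arbitrarily long words on which its absolute value is $(2^{|w|})!$. We conclude by the undecidability of Hilbert's tenth problem. ∎

The lack of a growth bound is the only obstacle to an effective conversion.

**Proposition V.5.** *From the transducers defining a macro-arithmetic function $f\colon T_\Sigma\to\mathbb Z$, one can compute a rational $\lambda>1$ with the following property. Given any integer $C$ such that $G_f(n)\le C\lambda^n$ for all $n$, one can compute an expression of $f$ as a $\mathbb Z$-linear combination of functions $\#\varphi$.*

*Proof.* The proofs of Lemmas IV.5–IV.7 give computable upper bounds on the number of states, and on the number of classes of $k$-variable terms modulo $m^e$. Indeed, the subgroup at the end of the proof of Lemma IV.5 has at most $m^{(e+1)|E|}$ elements. So we can compute a number $\nu$ that bounds both the number of colours in Theorem IV.1 and the number of pairs (state, value modulo $m$) of trees.

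These equivalences are compatible with substitution. In a smallest context of a given colour, the hole therefore has depth at most $\nu$, and the subtrees without the hole have height at most $\nu$. This yields computable values of $N$ and $\kappa$.

Choose $\lambda>1$ with $2\lambda^\kappa<m$. Given $C$, choose $j_0\ge1$ with $C(2\lambda^\kappa/m)^{j_0}<1$. Proposition III.2 applies. By (2), the function $f$ is computed by a weighted tree automaton with $|\mathcal I|$ states, and Lemma III.3 gives a computable bound $D$ on this number.

Now enumerate the ℤ-polyregular functions $g$, each with a weighted automaton of some size $D_g$. Stop when $f$ and $g$ agree on all trees of height at most $D+D_g$. This happens eventually. It implies $f=g$, since a weighted tree automaton over $\mathbb Q$ with $n$ states that vanishes on all trees of height at most $n$ is zero. ∎

In particular, an explicit polynomial bound on a macro-arithmetic function of words makes all the decision procedures of [9] available for it.

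## VI. Outlook

ℤ-polyregular functions exhaust the subexponential behaviour of a hierarchy of models whose zeroness problem is undecidable. We close with three questions that our proof leaves open.

**Unsafe higher-order programs.** Compositions of macro tree transducers correspond to higher-order programs that obey the safety restriction. Does Corollary II.7 hold for all simply typed λ-terms over $(\mathbb Z,+,\times)$? Lemma IV.7 rescales one order at a time, and it does not handle functional arguments with free variables of lower order.

**The next gap.** Is every integer-valued polynomial automaton of growth $2^{O(n)}$ equivalent to a weighted automaton? A positive answer would characterize $\mathbb Z$-rational series by growth, as Theorem II.6 does for ℤ-polyregular functions. Our argument uses one modulus and stops at a small exponential threshold.

**Decidability at low levels.** Proposition V.4 uses product quantifiers. We do not settle whether polynomial growth is decidable for polynomial automata, even over a one-letter alphabet.

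## Appendix A. Closure properties

**Lemma A.1.** *Macro-arithmetic functions are closed under pointwise sum and product. If $g$ is macro-arithmetic on words over $A\times\{0,1\}$, then so are*
$$w\mapsto\sum_Xg(w,X)\qquad\text{and}\qquad w\mapsto\prod_Xg(w,X),$$
*where $X$ ranges over the sets of positions of $w$, marked by the second component.*

*Proof.* Let $g_1$ and $g_2$ be macro-arithmetic. Consider expressions built with fresh binary symbols $\oplus,\otimes$ from subtrees of the form $\sharp_1(t)$ or $\sharp_2(t)$. We first show that evaluating these expressions, with $\sharp_i(t)$ read as $g_i(t)$, is macro-arithmetic.

Pad the two compositions with identity transducers so that they have the same length. At each stage, take the disjoint union of the two transducers. Add an initial state that copies $\oplus$, $\otimes$ and $\sharp_i$, and calls the initial state of the $i$-th transducer below $\sharp_i$. Choose the missing rules arbitrarily. A last transducer erases the $\sharp_i$ and renames $\oplus,\otimes$ to $+,\times$.

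For $g_1+g_2$, precompose this evaluation with the transduction $t\mapsto\oplus(\sharp_1(t),\sharp_2(t))$.

For the sum over sets, use a state $s$ of arity $1$, started with $y={\dashv}$. Its rule at the end marker is $\sharp_1(y)$, and its rule at a letter $a$ is
$$\oplus\big(\langle s,1\rangle((a,0)(y)),\ \langle s,1\rangle((a,1)(y))\big).$$
This transducer lists every marking of $w$ once, in reverse order. Take for $g_1$ the composite of $g$ with word reversal, which is itself computed by a macro tree transducer.

For products, replace $\oplus$ by $\otimes$ in both constructions. ∎
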